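\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Nul}{\mathcal N}
\newcommand{\Lin}{\mathcal L}
\newcommand{\Rem}{\mathcal R}
\newcommand{\Y}{\mathcal Y}
\newcommand{\kk}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of the threshold classification]{A short proof of the
threshold classification for the energy-critical quadratic NLS system}
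\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ardila, Cely and Meng classified the radial solutions of a quadratic
Schr\"odinger system on $\R^6$ whose energy is that of the ground state. We give
a short proof, valid for every value of the dispersion parameter. It needs no
modulation equations, no profile decomposition and no approximate solutions, and
it does not assume scattering below the threshold.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk>0$. This note concerns the energy-critical system
\begin{equation}\label{NLS}
\left\{
\begin{aligned}
i\partial_tu_1+\Delta u_1+\overline{u_1}u_2&=0,\\
i\partial_tu_2+\kk\Delta u_2+u_1^2&=0,
\end{aligned}
\right.
\qquad u=(u_1,u_2):\R\times\R^6\to\C^2,
\end{equation}
a model of Raman amplification in a plasma. Data $u_0\in\dot H^1\times\dot H^1$
generate a solution on a maximal interval $I=(-T_-,T_+)$. It conserves the energy
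$E=\frac12(H-P)$, where
\[
H(u)=\|\nabla u_1\|_{L^2}^2+\tfrac\kk2\|\nabla u_2\|_{L^2}^2,\qquad
P(u)=\RE\int_{\R^6}u_1^2\,\overline{u_2}\,dx .
\]
For $\theta\in\R$ and $\lambda>0$ write
$f_{[\theta,\lambda]}(x)=\lambda^{-2}(e^{i\theta}f_1,e^{2i\theta}f_2)(x/\lambda)$.
The \emph{symmetries} of the radial problem are generated by
$u\mapsto u(t/\lambda^2)_{[\theta,\lambda]}$, by time translations, and by the
time reversal $u\mapsto\overline{u(-t)}$. The \emph{ground state} is the
stationary solution
\[
\Q=(\sqrt\kk\,Q,Q),\qquad Q(x)=\big(1+\tfrac{|x|^2}{24}\big)^{-2},\qquad
\Delta Q+Q^2=0 .
\]
Ground states of the system were studied in \cite{HOT}, and blow-up in
\cite{IKN,NP}. Below the energy of $\Q$ the following dichotomy is known.

\begin{theorem}[\cite{GMXZ,NP}]\label{T:below}
Let $u_0$ be radial with $E(u_0)<E(\Q)$. If $H(u_0)<H(\Q)$, the solution is global
and scatters in both time directions. If $H(u_0)>H(\Q)$ and $u_0\in L^2\times L^2$,
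it blows up in finite time.
\end{theorem}

Our purpose is a new proof of the two main theorems of Ardila, Cely and Meng
\cite{ACM}, which describe the level $E=E(\Q)$.

\begin{theorem}\label{T:special}
For each $\kk>0$ there are radial solutions $\G^\pm$ of \eqref{NLS} with the
following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item $E(\G^\pm)=E(\Q)$, $T_+(\G^\pm)=\infty$, and $\G^\pm(t)\to\Q$ exponentially
in $\dot H^1\times\dot H^1$ as $t\to+\infty$.
\item $H(\G^-(0))<H(\Q)$, $T_-(\G^-)=\infty$, and $\G^-$ scatters as $t\to-\infty$.
\item $H(\G^+(0))>H(\Q)$, $\G^+(0)\in L^2\times L^2$, and $T_-(\G^+)<\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:main}
Let $\kk>0$, and let $u$ solve \eqref{NLS} with radial data
$u_0\in\dot H^1\times\dot H^1$ such that $E(u_0)=E(\Q)$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $H(u_0)<H(\Q)$, then $u$ is global. It either scatters in both
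directions or equals $\G^-$ up to symmetries.
\item If $H(u_0)=H(\Q)$, then $u$ equals $\Q$ up to symmetries.
\item If $H(u_0)>H(\Q)$ and $u_0\in L^2\times L^2$, then $u$ either blows up in
finite time in both directions or equals $\G^+$ up to symmetries.
\end{enumerate}
\end{theorem}

Results of this type originate with Duyckaerts and Merle \cite{DM}, for the scalar
equation. See \cite{LZ,CFR} for higher dimensions and \cite{CP,Ar} for other
systems. Recently, again for the scalar equation, the finite mass hypothesis was
removed in \cite{MMYZZ}, and the nonradial analogue of (i) in dimension three was
obtained in \cite{CW}. Both of these papers, like \cite{DM,ACM}, rely on
modulation analysis.

We keep the outline of \cite{DM}. A virial estimate in terms of
$\delta=|H(u)-H(\Q)|$ forces an exceptional solution to converge exponentially to
a ground state, and such solutions are then identified. The simplifications are
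the following.
\begin{enumerate}
\item The equation gives $\|\partial_tu\|_{\dot H^{-1}}\lesssim\delta$. If $\delta$
is integrable in time, $u(t)$ therefore converges in a weak norm, and the
conservation laws make the convergence strong. This replaces the modulation
equations.
\item The same bound, inserted in a mass identity that holds for solutions of
infinite mass, shows that the scale of a compact solution satisfies
$\max\lambda\le C\min\lambda$ on every time interval (Lemma~\ref{L:scale}). This
one inequality replaces the separate proofs in \cite{DM,ACM} of global existence,
of $\delta\to0$ in the mean, and of the bounds on $\lambda$.
\item Compactness comes from removing a single bubble at a fixed time, as in
Bourgain's induction on energy \cite{Bo}, inside the scheme of Kenig and Merle
\cite{KM}. Theorem~\ref{T:below} is not used; its scattering half is reproved
along the way.
\item For $H(u_0)>H(\Q)$ we combine the Ogawa--Tsutsumi estimate \cite{OT} with a
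Riccati inequality, as Inui, Kishimoto and Nishimura \cite{IKN} did away from the
threshold. In \cite[Lemma~6.3]{ACM} the virial functional is instead taken to be
the derivative of a localized variance. That identity has an extra cubic term
unless $\kk=\frac12$, and we do not need it.
\item One contraction for the time-one map gives both existence and uniqueness of
$\G^\pm$. This is the Lyapunov--Perron method (see \cite{Ir}), which Yang, Zeng
and Zhang \cite{YZZ} applied to a threshold problem in continuous time. We need
neither Strichartz estimates for the linearized flow nor decay of its
eigenfunctions.
\end{enumerate}
We have not seen (1) and (2) in this form. Conservation of mass is used to exclude
concentration already in \cite{KM}, and together with negative regularity in
\cite{KV}.

No result of \cite{ACM} is assumed. Apart from textbook inequalities and
compactness theorems, we quote only the Strichartz and local smoothing estimates,
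the standard Cauchy theory and virial identity, the sharp Sobolev inequality, and
the spectrum of $-Q^{-1}\Delta$.

\subsection*{Outline}
Section~\ref{S:prelim} collects preliminaries and Section~\ref{S:spec} treats the
linearized flow. Section~\ref{S:dist} contains the substitute for modulation.
Sections~\ref{S:sub} and~\ref{S:super} prove convergence to the ground state when
$H<H(\Q)$ and when $H>H(\Q)$. The solutions $\G^\pm$ are constructed in
Section~\ref{S:exist} and characterized in Section~\ref{S:uniq}.
Theorem~\ref{T:main} is deduced in Section~\ref{S:proof}.

\subsection*{Notation}
All functions are radial. Let $X$ be the real Hilbert space of radial pairs in
$\dot H^1\times\dot H^1$, with $\|u\|_X^2=H(u)$. We write $L^p$, $\dot H^{-1}$ and
so on also for spaces of pairs. Put $|z|_\kk^2=|z_1|^2+\frac\kk2|z_2|^2$ and
\[
\ip fg=\RE\int f_1\overline{g_1}+f_2\overline{g_2},\qquad
\ip fg_*=\RE\int f_1\overline{g_1}+\tfrac12f_2\overline{g_2}.
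\]
With $D=\diag(1,\kk)$ and $N(u)=(\overline{u_1}u_2,u_1^2)$, the system is
$i\partial_tu+D\Delta u+N(u)=0$. Let $B$ be the symmetric real-bilinear map with
$B(u,u)=N(u)$. Finally, $\Orb=\{\Q_{[\theta,\lambda]}\}$,
$f_{[\lambda]}=f_{[0,\lambda]}$ and $H_0=H(\Q)$. One has $P(\Q)=\frac23H_0$ and
$E(\Q)=\frac16H_0$. Constants may depend on $\kk$.

\section{Preliminaries}\label{S:prelim}

\subsection*{Local theory}
We use the scale-invariant norm
$\|u\|_{S(J)}=\|\nabla u\|_{L^2_tL^3_x(J\times\R^6)}$. H\"older's inequality and
$\|f\|_{L^6}\lesssim\|\nabla f\|_{L^3}$ give
\begin{equation}\label{bil}
\|B(f,g)\|_{L^1_tX}\lesssim\|f\|_S\|g\|_S,\qquad
\|\nabla N(f)\|_{L^2_tL^{3/2}_x}\lesssim\|f\|_{L^\infty_tL^3_x}\|f\|_S .
\end{equation}
By the Strichartz estimates \cite{KT}, $i\partial_tu+D\Delta u=F$ implies
\begin{equation}\label{str}
\|u\|_{L^\infty_tX\cap S}\lesssim\|u(t_0)\|_X+
\min\big\{\|F\|_{L^1_tX},\|\nabla F\|_{L^2_tL^{3/2}_x}\big\}.
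\end{equation}

\begin{theorem}\label{T:cauchy}
\begin{enumerate}[label=\rm(\roman*)]
\item Each $u_0\in X$ has a unique maximal solution $u\in C(I;X)$ with finite $S$
norm on compact subintervals, and its energy is constant. If
$\|u\|_{S(0,T_+)}<\infty$, then $T_+=\infty$ and $u$ scatters forward: the limit of
$e^{-itD\Delta}u(t)$ as $t\to\infty$ exists in $X$. Small data give
$\|u\|_{S(\R)}\lesssim\|u_0\|_X$.
\item \textup{(Stability.)} Let $0\in J$, $\tilde u\in C(J;X)$,
$\|\tilde u\|_{S(J)}\le L$ and
$F=i\partial_t\tilde u+D\Delta\tilde u+N(\tilde u)$. If
$\eps:=\|u_0-\tilde u(0)\|_X+\|F\|_{L^1(J;X)}\le\eps_0(L)$, then $J\subset I$ and
$\|u-\tilde u\|_{L^\infty_tX\cap S(J)}\le C(L)\eps$.
\end{enumerate}
\end{theorem}

This is the usual Cauchy theory; see \cite[Section~2]{GMXZ}, where the same
solutions are measured in $L^4_{t,x}\supset L^\infty_tX\cap S$. In the norm $S$,
part (i) is the contraction argument based on \eqref{str} and the first bound in
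\eqref{bil}. For (ii), split $J$ into $O(1+L^2)$ intervals on which
$\|\tilde u\|_S$ is small. On each of them $v=u-\tilde u$ satisfies
$\|v\|_{L^\infty_tX\cap S}\lesssim\|v(t_0)\|_X+\eps+\|v\|_S^2$, and one iterates.

The second bound in \eqref{bil} yields constants $\eta,C_0>0$ such that, for any
solution,
\begin{equation}\label{small}
H(u(t))\le H_0\ \text{ and }\ \|u(t)\|_{L^3}\le\eta\ \text{ on }J
\quad\Longrightarrow\quad\|u\|_{S(J)}\le C_0 .
\end{equation}

Since $L^{3/2}\subset\dot H^{-1}$, every solution has
$\partial_tu\in C(I;\dot H^{-1})$. This gives the following identity, whose case
$f=0$ is conservation of mass.

\begin{lemma}\label{L:mass}
Let $u$ be a solution, $f\in X$ and $u(s)-f\in L^2$. Then for all $t\in I$,
\[
\|u(t)-f\|_{L^2}^2=\|u(s)-f\|_{L^2}^2-2\int_s^t\ip{\partial_tu}{f}\,dt' .
\]
\end{lemma}

\begin{proof}
The function $v=u-u(s)$ lies in $C^1(I;\dot H^{-1})\cap C(I;\dot H^1)$. Hence it
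takes values in $L^2$, and $\frac d{dt}\|v\|_{L^2}^2=2\ip{\partial_tu}{v}$. Writing
$u-f=v+(u(s)-f)$, we get $\frac d{dt}\|u-f\|_{L^2}^2=2\ip{\partial_tu}{u-f}$.
Finally,
$\ip{\partial_tu}u=\RE\,i\int(\overline{u_1}^2u_2+u_1^2\overline{u_2})=0$.
\end{proof}

\subsection*{Variational analysis}
The next two statements are a radial form of Lions' concentration-compactness
\cite{Li}.

\begin{lemma}\label{L:bubble}
Let $f_n$ be bounded in $X$ with $\inf_n\|f_n\|_{L^3}>0$. After rescaling each
$f_n$ and passing to a subsequence, $f_n=\phi+r_n$ with $\phi\ne0$,
$r_n\rightharpoonup0$ in $X$, and
\[
H(f_n)=H(\phi)+H(r_n)+o(1),\qquad P(f_n)=P(\phi)+P(r_n)+o(1).
\]
\end{lemma}

\begin{proof}
By Hardy's inequality,
$\|f_n\|_{L^3}^3\lesssim\|f_n\|_X^2\sup_x|x|^2|f_n(x)|$. So we can rescale to have
$|f_n|\ge c>0$ on the unit sphere. Evaluation there is a bounded linear map on $X$,
so any weak limit $\phi$ is nonzero. The cross terms in $H$ and $P$ tend to zero,
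because $r_n\rightharpoonup0$ in $X$ and, by Rellich's theorem,
$|r_n|^2\rightharpoonup0$ in $L^{3/2}$.
\end{proof}

\begin{proposition}\label{P:var}
Every $f\in X$ satisfies
\begin{equation}\label{sharp}
|P(f)|\le\tfrac23H_0^{-1/2}H(f)^{3/2}.
\end{equation}
If $H(f)=H_0$ and $P(f)=\frac23H_0$, then $f\in\Orb$. If $H(f_n)\to H_0$ and
$P(f_n)\to\frac23H_0$, then $\dist_X(f_n,\Orb)\to0$.
\end{proposition}

\begin{proof}
On the sphere $|z|_\kk=1$, the function $\RE(z_1^2\overline{z_2})$ attains its
maximum $c_\kk$ exactly at the points that are positive multiples of some
$(\sqrt\kk e^{i\theta},e^{2i\theta})$. Let $\rho=|f|_\kk$. The sharp Sobolev
inequality $\|\rho\|_{L^3}\le C_S\|\nabla\rho\|_{L^2}$, whose radial optimizers are
the multiples of dilates of $Q$ \cite{Au,Ta}, gives
\[
|P(f)|\le c_\kk\|\rho\|_{L^3}^3\le c_\kk C_S^3\|\nabla\rho\|_{L^2}^3
\le c_\kk C_S^3H(f)^{3/2}.
\]
For $f=\Q$ these are equalities, which proves \eqref{sharp}. They are also
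equalities if $H(f)=H_0$ and $P(f)=\frac23H_0$. Then $\rho$ is a positive multiple
of a dilate of $Q$. Moreover $f/\rho$ is constant, since
$|\nabla f|_\kk^2=|\nabla\rho|^2+\rho^2|\nabla(f/\rho)|_\kk^2$, and this constant
is a maximizer on the sphere. Thus $f\in\Orb$.

For the last claim, apply Lemma~\ref{L:bubble} to any subsequence and put
$s=H(\phi)/H_0\in(0,1]$. Using \eqref{sharp} for $\phi$ and for $r_n$, we get
$1\le s^{3/2}+(1-s)^{3/2}$. So $s=1$, $r_n\to0$ in $X$, and $\phi\in\Orb$.
\end{proof}

By \eqref{sharp},
\begin{equation}\label{trap}
H(f)\le H_0\quad\Longrightarrow\quad H(f)\le6E(f)\le5H(f).
\end{equation}
Also, $E(f)\le E(\Q)$ and $H(f)=H_0$ force $f\in\Orb$. Points of $\Orb$ are
stationary, so \emph{the sign of $H(u(t))-H_0$ is constant along every solution
with $E(u)\le E(\Q)$}. We use this without further mention.

\subsection*{Virial identities}
Fix a smooth radial $w$ that equals $\frac12|x|^2$ for $|x|\le1$, is constant for
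$|x|\ge2$, and has $\partial_r^2w\le1$. Put $w_R=R^2w(\cdot/R)$ and
\[
I_R(u)=\IM\int\nabla w_R\cdot\big(\overline{u_1}\nabla u_1
+\tfrac12\overline{u_2}\nabla u_2\big)\,dx .
\]
For radial solutions and any $\kk>0$, the virial identity (see
\cite[Lemma~3.9]{GMXZ}) reads
\begin{equation}\label{virial}
\tfrac d{dt}I_R(u)=2H(u)-3P(u)+A_R(u),
\end{equation}
where
\[
A_R(u)=\int_{|x|\ge R}2(\partial_r^2w_R-1)|\nabla u|_\kk^2
-\tfrac12\Delta^2w_R\,|u|_\kk^2
-\tfrac12(\Delta w_R-6)\RE(u_1^2\overline{u_2})\,dx .
\]
Clearly $I_R$ vanishes on $\Orb$. By \eqref{virial} applied to the stationary
solutions, so does $A_R$. We measure tails by the seminorm
\[
\tau_R(f)=\|\nabla f\|_{L^2(|x|\ge R)}+\big\||x|^{-1}f\big\|_{L^2(|x|\ge R)}
+\|f\|_{L^3(|x|\ge R)}\lesssim\|f\|_X .
\]
It decreases to $0$ as $R\to\infty$, and
$\tau_R(f_{[\theta,\lambda]})=\tau_{R/\lambda}(f)$.

\section{Spectral properties of the linearized operator}\label{S:spec}

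Expanding the energy at $\Q$ gives
\begin{equation}\label{expand}
2E(\Q+h)=2E(\Q)+\F(h)-P(h),\qquad
\F(h)=H(h)-\RE\int Q\big(h_1^2+2\sqrt\kk\,h_1\overline{h_2}\big).
\end{equation}
We also write $\F(\cdot,\cdot)$ for the associated symmetric bilinear form. If
$\Q+h$ solves \eqref{NLS}, then $i\partial_th=\Lin h-N(h)$, where
$\Lin h=-D\Delta h-2B(\Q,h)$. For real pairs $a,b$ one has
$\Lin(a+ib)=L_Ra+iL_Ib$, with
\[
L_R=-D\Delta-Q\begin{pmatrix}1&\sqrt\kk\\2\sqrt\kk&0\end{pmatrix},\qquad
L_I=L_R+V^2,\qquad V=\diag(\sqrt{2Q},0).
\]
These operators are symmetric for $\ip\cdot\cdot_*$, and
$\F(h,k)=\ip{\Lin h}k_*$. (This choice of pairing does the job of the change of
unknowns in \cite{ACM}.) The tangent space to $\Orb$ at $\Q$ is
\[
\Nul=\operatorname{span}\{\Lambda\Q,\,i\Q_1\},\qquad
\Lambda=2+x\cdot\nabla,\qquad\Q_1=(\sqrt\kk\,Q,2Q).
\]
We have $\Lin\Nul=0$ and $\F(\Q,h)=-(\Q,h)_X$. Let $X_+$ be the orthogonal
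complement of $\R\Q\oplus\Nul$ in $X$.

\begin{lemma}\label{L:coer}
If $h=\alpha\Q+\nu+h_+$ with $\nu\in\Nul$ and $h_+\in X_+$, then
\[
\F(h)=-\alpha^2H_0+\F(h_+),\qquad\F(h_+)\ge\tfrac25\|h_+\|_X^2 .
\]
In particular $L_I\ge0$ and $\ker L_I=\R\Q_1$.
\end{lemma}

\begin{proof}
The identity follows from the preceding remarks. For the inequality we
diagonalize, as is done for $L_R$ in \cite[Appendix~A]{ACM}. In the variables
$(h_1,\sqrt{\kk/2}\,h_2)$, the potential term of $\F$ acts on real parts through
$\left(\begin{smallmatrix}1&\sqrt2\\\sqrt2&0\end{smallmatrix}\right)$ and on
imaginary parts through
$\left(\begin{smallmatrix}-1&\sqrt2\\\sqrt2&0\end{smallmatrix}\right)$. The
eigenvalues are $2,-1$ and $1,-2$. After a rotation we therefore have four real
functions $g_\gamma$, $\gamma\in\{\pm1,\pm2\}$, with
\[
H(h)=\sum_\gamma\int|\nabla g_\gamma|^2,\qquad
\F(h)=\sum_\gamma\int|\nabla g_\gamma|^2-\gamma Qg_\gamma^2 .
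\]
The condition $h\in X_+$ says that $g_2\perp Q,\Lambda Q$ and $g_1\perp Q$ in
$\dot H^1$. By stereographic projection (see \cite{BE}), the problem
$-\Delta g=\gamma Qg$ has an orthogonal basis of eigenfunctions in
$\dot H^1_{\rm rad}(\R^6)$, with simple eigenvalues $\frac16(k+2)(k+3)$, $k\ge0$.
The first two eigenfunctions are $Q$ and $\Lambda Q$. Hence
$\int Qg_2^2\le\frac3{10}\int|\nabla g_2|^2$ and
$\int Qg_1^2\le\frac12\int|\nabla g_1|^2$, as required.
\end{proof}

The map $h\mapsto B(\Q,h)$ is bounded on $X$. So $i\partial_th=\Lin h$ defines a
strongly continuous group $U(t)$ of bounded real-linear operators on $X$. Put
$U=U(1)$. It fixes every point of $\Nul$.

\begin{lemma}\label{L:flow}
For small $h\in X$, the solution $u$ with data $\Q+h$ exists on $[0,1]$, and
$\|u-\Q\|_{L^\infty_tX\cap S(0,1)}\lesssim\|h\|_X$. The map $\Phi(h)=u(1)-\Q$ has
the form $\Phi=U+\Rem$, where $\Rem(0)=0$ and
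\begin{equation}\label{rem}
\|\Rem(h)-\Rem(k)\|_X\lesssim(\|h\|_X+\|k\|_X)\|h-k\|_X .
\end{equation}
Moreover, $\F(Uh)=\F(h)$ for all $h\in X$.
\end{lemma}

\begin{proof}
By stability, $h\mapsto u-\Q$ is a Lipschitz map from a small ball of $X$ to
$L^\infty_tX\cap S(0,1)$. Duhamel's formula gives
$\Rem(h)=\int_0^1U(1-t)[iN(u(t)-\Q)]\,dt$, so \eqref{rem} follows from \eqref{bil}.
For the last claim, insert $E(\Q+\Phi(\eps h))=E(\Q+\eps h)$ in \eqref{expand},
divide by $\eps^2$ and let $\eps\to0$.
\end{proof}

\begin{lemma}\label{L:eigen}
There are $\mu>0$ and real pairs $a,b\in H^2$, with $a\ne0$, such that
$L_Ra=\mu b$ and $L_Ib=-\mu a$.
\end{lemma}

\begin{proof}
We use the Birman--Schwinger principle on real radial pairs in $L^2$, with inner
product $\ip\cdot\cdot_*$. There $L_I$ is self-adjoint with domain $H^2$. Put
$m_\mu(s)=s/(s^2+\mu^2)$ and $K_\mu=Vm_\mu(L_I)V$. This operator is nonnegative,
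and it is compact because $V:H^2\to L^2$ is compact. It is norm continuous in
$\mu>0$, and $\|K_\mu\|\to0$ as $\mu\to\infty$.

We claim that $\|K_\mu\|>1$ for small $\mu$. The pair
$\phi=\Q+\Lambda\Q\in H^2$ has $\ip{L_R\phi}\phi_*=-H_0<0$. It is orthogonal to
$\ker L_I=\R\Q_1$, since $\int Q(3+x\cdot\nabla)Q=0$. Hence
$\psi=\mathbf 1_{[\eps,\infty)}(L_I)\phi$ tends to $\phi$ in $H^2$ as $\eps\to0$,
and we fix $\eps$ with $\ip{L_R\psi}\psi_*<0$. With $g=V\psi$, this says
$\ip{L_I\psi}\psi_*<\|g\|_*^2$. For small $\mu$ it follows that
\[
\ip{m_\mu(L_I)^{-1}\psi}\psi_*\le\ip{L_I\psi}\psi_*+\mu^2\eps^{-1}\|\psi\|_*^2
<\|g\|_*^2 .
\]
By Cauchy--Schwarz,
$\|g\|_*^4=\ip\psi{Vg}_*^2\le\ip{m_\mu(L_I)^{-1}\psi}\psi_*\ip{K_\mu g}g_*$. This
proves the claim.

Thus $\|K_\mu\|=1$ for some $\mu>0$, and $K_\mu f=f$ for some $f\ne0$. Set
$a=m_\mu(L_I)Vf$ and $b=-\mu(L_I^2+\mu^2)^{-1}Vf$. Then $Va=f$, $L_Ib=-\mu a$ and
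$L_Ra=L_Ia-Vf=\mu b$.
\end{proof}

\begin{proposition}\label{P:split}
There is a decomposition $X=\R\Y\oplus X_{cu}$ into closed subspaces invariant
under $U^{\pm1}$ such that $U\Y=e^{-\mu}\Y$, $(\Q,\Y)_X=1$, and
\[
\|U^{-n}h\|_X\lesssim(1+n)\|h\|_X\qquad(h\in X_{cu},\ n\ge0).
\]
\end{proposition}

\begin{proof}
Let $\Y=a+ib$. Then $U\Y=e^{-\mu}\Y$ and $U\overline\Y=e^\mu\overline\Y$. We have
$\F(a,ib)=0$, and
\[
\F(a)=\mu\ip ab_*=-\ip{L_Ib}b_*=-\F(ib)<0,
\]
because $L_I\ge0$ and $L_Ib\ne0$. So $\F$ is nondegenerate on the plane spanned by
$\Y$ and $\overline\Y$. The $\F$-orthogonal complement $X_c$ of this plane is
therefore a closed invariant supplement. Put $X_{cu}=\R\overline\Y\oplus X_c$.

Write $a=\beta\Q+\nu'+a_+$ as in Lemma~\ref{L:coer}. Since $\F(a)<0$, we have
$\beta\ne0$ and $\F(a_+)=\vartheta\beta^2H_0$ with $0\le\vartheta<1$. In particular
$(\Q,\Y)_X=\beta H_0\ne0$, and we may normalize it to be $1$. If
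$h=\alpha\Q+\nu+h_+\in X_c$, then $\F(h,a)=0$ reads $\alpha\beta H_0=\F(h_+,a_+)$.
By Cauchy--Schwarz, $\alpha^2H_0\le\vartheta\F(h_+)$. Hence
\[
\F(h)\ge(1-\vartheta)\F(h_+)\gtrsim\dist_X(h,\Nul)^2\qquad(h\in X_c).
\]
As $U$ preserves $\F$, we get $\dist_X(U^{-j}h,\Nul)\lesssim\|h\|_X$ for all $j$.
Since $U^{-1}-1$ vanishes on $\Nul$, this gives
$\|U^{-j-1}h-U^{-j}h\|_X\lesssim\|h\|_X$. Summing over $j<n$ proves the bound on
$X_c$. On $\R\overline\Y$ it is obvious.
\end{proof}

\section{Distance to the ground state}\label{S:dist}

Define
\[
\delta(f)=|2H(f)-3P(f)|=|6E(f)-H(f)| .
\]
This is $|H(f)-H_0|$ when $E(f)=E(\Q)$. Along a solution we write
$\delta(t)=\delta(u(t))$. The goal of this section is the following criterion.

\begin{proposition}\label{P:conv}
Let $u$ be a solution on $[0,\infty)$ with $0<E(u)\le E(\Q)$, and suppose that
\begin{equation}\label{gron}
\int_t^\infty\delta(s)\,ds\le C\delta(t)\qquad\text{for all }t\ge0 .
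\end{equation}
Then $E(u)=E(\Q)$, and $\|u(t)-q\|_X\lesssim e^{-ct}$ for some $q\in\Orb$ and $c>0$.
\end{proposition}

We first record some estimates that involve no dynamics. Parts (a), (c) and (d)
are versions of estimates in \cite{DM}.

\begin{lemma}\label{L:static}
Fix $0<E_*\le E(\Q)$. For $f\in X$ with $E(f)=E_*$, put $d=\dist_X(f,\Orb)$. Then,
with constants independent of $f$ and of $R>0$,
\begin{enumerate}[label=\rm(\alph*)]
\item $d+d^2\lesssim\delta(f)$;
\item $\|D\Delta f+N(f)\|_{\dot H^{-1}}\lesssim\delta(f)$;
\item $|I_R(f)|\lesssim R^2\delta(f)$;
\item $|A_R(f)|\lesssim\tau_R(f)\,\delta(f)$, provided $H(f)\le2H_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $d^2\lesssim1+H(f)\lesssim1+\delta(f)$, it suffices to consider a
sequence along which $\delta(f)\to0$. Then $H(f)\to6E_*$ and $P(f)\to4E_*$. By
Proposition~\ref{P:var}, $E_*=E(\Q)$ and $d\to0$. For small $d$ the distance is
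attained, because $\Q_{[\theta,\lambda]}\rightharpoonup0$ as $\lambda\to0$ or
$\infty$. By symmetry we may assume that it is attained at $\Q$. Then $h=f-\Q$ is
orthogonal to $\Nul$, so $h=\alpha\Q+h_+$. By \eqref{expand},
$\F(h)=P(h)=O(d^3)$. Lemma~\ref{L:coer} gives
$\|h_+\|_X^2\lesssim\alpha^2+d^3$, whence $d\lesssim|\alpha|$. Therefore
$\delta(f)=|2\alpha H_0+d^2|\gtrsim d$.

(b), (c) Both expressions vanish on $\Orb$. Comparing $f$ with a point of $\Orb$
at distance at most $2d$ bounds them by $C(d+d^2)$ and $CR^2(d+d^2)$. Here we use
$L^{3/2}\subset\dot H^{-1}$ for (b), and $|\nabla w_R|\lesssim R^2/|x|$ with
Hardy's inequality for (c).

(d) On bounded subsets of $X$ we have
$|A_R(f)-A_R(g)|\lesssim(\tau_R(f)+\tau_R(g))\,\tau_R(f-g)$. Taking $g=0$, and then
$g\in\Orb$ as above, we find
\[
|A_R(f)|\lesssim\min\big\{\tau_R(f)^2,\ (\tau_R(f)+d)\,d\big\}
\le2\tau_R(f)\,d .\qedhere
\]
\end{proof}

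\begin{proof}[Proof of Proposition~\ref{P:conv}]
By \eqref{gron} and Gronwall's lemma, $\int_t^\infty\delta\lesssim e^{-ct}$. By
Lemma~\ref{L:static}(b), $\|\partial_tu\|_{\dot H^{-1}}\lesssim\delta$. So the
distribution $u_\infty=u(0)+\int_0^\infty\partial_tu\,dt$ satisfies
\begin{equation}\label{weak}
\|u(t)-u_\infty\|_{\dot H^{-1}}\lesssim e^{-ct}.
\end{equation}
Choose $t_n\to\infty$ with $\delta(t_n)\to0$. By Lemma~\ref{L:static}(a),
$u(t_n)-q_n\to0$ in $X$ for some $q_n\in\Orb$. In particular $E(u)=E(\Q)$. Along a
subsequence, either $q_n\rightharpoonup0$ or $q_n$ converges in $X$ to a point of
$\Orb$. In the first case $u_\infty=0$, and
\[
\|u(t_n)\|_{L^2}^2\le\|u(t_n)\|_{\dot H^{-1}}\|\nabla u(t_n)\|_{L^2}\to0 .
\]
This contradicts conservation of mass, since $u\ne0$. So $u(t_n)\to u_\infty\in\Orb$
in $X$, and by symmetry we may assume $u_\infty=\Q$.

Put $h=u-\Q$. By \eqref{expand}, $\|h\|_X^2\lesssim\|h\|_{L^2}^2+\|h\|_X^3$.
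Interpolating the $L^2$ norm gives
\[
\|h(t)\|_X\le C_1\|h(t)\|_{\dot H^{-1}}+C_1\|h(t)\|_X^2 .
\]
By \eqref{weak}, $\|h(t)\|_X$ cannot equal $1/(2C_1)$ when $t$ is large. It is
continuous and tends to zero along $t_n$, so eventually it stays below that value.
Then $\|h(t)\|_X\le2C_1\|h(t)\|_{\dot H^{-1}}\lesssim e^{-ct}$.
\end{proof}

\section{Convergence for subcritical threshold solutions}\label{S:sub}

\begin{proposition}\label{P:sub}
A solution with $E(u)=E(\Q)$ and $H(u_0)<H_0$ is global. If
$\|u\|_{S(0,\infty)}=\infty$, then $u(t)$ converges exponentially in $X$ to a point
of $\Orb$ as $t\to+\infty$, and $\|u\|_{S(-\infty,0)}<\infty$.
\end{proposition}

Let $E_c$ be the supremum of the numbers $E_*$ for which
\[
\sup\big\{\|u\|_{S(I)}:\ H(u_0)\le H_0,\ E(u_0)\le E_*\big\}<\infty .
\]
Then $E_c>0$ by \eqref{trap} and the small data theory, and $E_c\le E(\Q)$ because
$\|\Q\|_{S(\R)}=\infty$. Let $\eta$ and $C_0$ be as in \eqref{small}.

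\begin{lemma}\label{L:nosplit}
Let $u^n$ be solutions, with maximal intervals $I_n$, such that
\[
H(u^n(0))\le H_0,\qquad E(u^n)\to E_c,\qquad\|u^n(0)\|_{L^3}\ge\eta,\qquad
\|u^n\|_{S(I_n)}\to\infty
\]
(the last norms may be infinite). Then, after rescaling, a subsequence of $u^n(0)$
converges in $X$.
\end{lemma}

\begin{proof}
Write $u^n(0)=\phi+r_n$ as in Lemma~\ref{L:bubble}, and suppose that
$H(r_n)\ge c>0$ along a subsequence. For large $n$, both $\phi$ and $r_n$ have
$H\le H_0$. By \eqref{trap} their energies are bounded below by a positive
constant, and the sum of the two tends to $E_c$. So both energies are at most some
$E_*<E_c$. The solutions $v$ and $v^n$ with data $\phi$ and $r_n$ are therefore
global and uniformly bounded in $L^\infty_tX\cap S(\R)$.

We claim that $v^n\to0$ in $L^2(J;H^1(\Omega))$ for every bounded interval $J$ and
every ball $\Omega$. As in \cite{Ke}, we use the local smoothing estimate
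\cite{CS}
\[
\|e^{it\Delta}f\|_{L^2(J;H^{1/2}(\Omega))}\lesssim_{J,\Omega}\|f\|_{L^2}.
\]
Since $N(v^n)$ is bounded in $L^1_tX$, this estimate and Duhamel's formula bound
$v^n$ in $L^2(J;H^{3/2}(\Omega))$. Also $\partial_tv^n$ is bounded in
$L^\infty_t\dot H^{-1}$. By the Aubin--Lions lemma, $v^n$ is precompact in each
$L^2(J;H^1(\Omega))$. Any limit lies in $L^\infty_tX\cap S(\R)$ and solves
\eqref{NLS}. Its initial value is zero, because $r_n\rightharpoonup0$. By
uniqueness it vanishes, which proves the claim.

It follows that $B(\psi,v^n)\to0$ in $L^1_tX$ for every
$\psi\in C_c^\infty(\R\times\R^6)$. Approximating $v$ by such $\psi$ in $S(\R)$ and
using \eqref{bil}, we get $B(v,v^n)\to0$ in $L^1_tX$. Now $v+v^n$ has the same data
as $u^n$ and solves \eqref{NLS} with error $2B(v,v^n)$. By stability $u^n$ is
bounded in $S(\R)$, a contradiction.
\end{proof}

In the next two lemmas $u$ is a solution with
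\begin{equation}\label{crit}
E(u)=E_c,\qquad H(u_0)\le H_0,\qquad\|u\|_{S(0,T_+)}=\infty .
\end{equation}
We put $J=I$ if also $\|u\|_{S(-T_-,0)}=\infty$, and $J=[0,T_+)$ otherwise.

\begin{lemma}[Compactness]\label{L:compact}
There are a continuous function $\lambda:J\to(0,\infty)$ and a compact set
$K\subset X\setminus\{0\}$ such that $u(t)_{[1/\lambda(t)]}\in K$ for all $t\in J$.
\end{lemma}

\begin{proof}
We show that for any $t_n\in J$, suitable rescalings of $u(t_n)$ have a convergent
subsequence. By continuity and time reversal we may assume $t_n\to T_+$. By
\eqref{small} and \eqref{crit} there is a first time $s_n\ge t_n$ with
$\|u(s_n)\|_{L^3}\ge\eta$, and $\|u\|_{S(t_n,s_n)}\le C_0$. By
Lemma~\ref{L:nosplit}, along a subsequence the rescaled solutions
\[
u^n(t)=u(s_n+\lambda_n^2t)_{[1/\lambda_n]}
\]
satisfy $u^n(0)\to\phi$ in $X$, for some $\lambda_n>0$. Let $v$ be the solution
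with data $\phi$. Since $\|u\|_{S(0,s_n)}\to\infty$, stability shows that $v$ has
infinite $S$ norm in negative time. Choose $\sigma>0$ with $[-\sigma,0]$ in the
lifespan of $v$ and $\|v\|_{S(-\sigma,0)}>C_0$. By stability again, $u^n\to v$ in
$C([-\sigma,0];X)\cap S(-\sigma,0)$. Hence $\sigma_n=(s_n-t_n)/\lambda_n^2$ is less
than $\sigma$ for large $n$. So $u(t_n)_{[1/\lambda_n]}=u^n(-\sigma_n)$ has a
convergent subsequence. Its limit has energy $E_c$ and is thus nonzero.

For $f\in X\setminus\{0\}$ define $\lambda(f)$ by
$\int|\nabla f|_\kk^2\,e^{-|x|/\lambda(f)}\,dx=\frac12H(f)$. This function is
continuous, and $\lambda(f_{[r]})=r\lambda(f)$. So $\lambda(t)=\lambda(u(t))$ has
the required properties.
\end{proof}

\begin{lemma}[Control of the scale]\label{L:scale}
There is $C$ such that for every $[t_1,t_2]\subset J$, with
$\lambda_*=\max_{[t_1,t_2]}\lambda$,
\begin{gather}
\int_{t_1}^{t_2}\delta(t)\,dt\le C\lambda_*^2\big(\delta(t_1)+\delta(t_2)\big),
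\label{intdelta}\\
\lambda_*\le C\min_{[t_1,t_2]}\lambda .\label{harnack}
\end{gather}
\end{lemma}

\begin{proof}
By compactness there are $M,c_0>0$ such that, for all $k\in K$, the tail
$\tau_M(k)$ is as small as we wish and $\|k\|_{L^2(|x|\le M)}\ge c_0$. Put
$R=M\lambda_*$. Lemma~\ref{L:static}(d) then gives $|A_R(u)|\le\delta/2$ on
$[t_1,t_2]$. By \eqref{trap}, $2H(u)-3P(u)=6E(u)-H(u)=\delta$. So \eqref{virial}
gives $\frac d{dt}I_R(u)\ge\delta/2$. Integrating and using
Lemma~\ref{L:static}(c), we obtain \eqref{intdelta}.

Since $\delta\le H_0$, it follows from \eqref{intdelta} and
Lemma~\ref{L:static}(b) that
\[
\int_{t_1}^{t_2}\|\partial_tu\|_{\dot H^{-1}}\,dt\le C\lambda_*^2 .
\]
Let $s,t\in[t_1,t_2]$ with $\lambda(t)=\lambda_*$, and let $0<\eps<1$. Cover $K$ by
finitely many $\eps$-balls of $X$ centered at test functions. After rescaling, this
gives $f\in X$ with
\[
\|f\|_X\le\eps,\qquad\|u(s)-f\|_{L^2}\le C_\eps\lambda(s),
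\]
where $C_\eps$ depends only on $K$ and $\eps$. By Lemma~\ref{L:mass},
\[
\|u(t)-f\|_{L^2}^2\le C_\eps^2\lambda(s)^2+C\eps\lambda_*^2 .
\]
On the other hand $\|u(t)\|_{L^2(|x|\le R)}\ge c_0\lambda_*$, and
$\|f\|_{L^2(|x|\le R)}\le CR\eps$ by Hardy's inequality. Therefore
\[
c_0\lambda_*\le C_\eps\lambda(s)+C\sqrt\eps\,\lambda_* ,
\]
with $C$ independent of $\eps$. Taking $\eps$ small proves \eqref{harnack}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:sub}]
\emph{Step 1. Solutions satisfying \eqref{crit}.} By \eqref{harnack}, $\lambda$ is
bounded above and away from zero on $J$. So $u(J)$ is precompact in $X$. By
stability, the existence time is uniform on compact sets, and thus $J=[0,\infty)$
or $J=\R$. By \eqref{intdelta}, $\delta$ is integrable on $J$. Letting
$t_2\to\infty$ along a sequence on which $\delta\to0$, we obtain \eqref{gron}.
Proposition~\ref{P:conv} now shows that $E_c=E(\Q)$ and that $u$ converges
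exponentially to a point of $\Orb$. If $J=\R$, we can also let $t_1\to-\infty$
along such a sequence. Then $\delta\equiv0$, that is, $H(u)\equiv H_0$.

\emph{Step 2. $E_c=E(\Q)$.} Suppose not. By the definition of $E_c$ there are
solutions $u^n$ with $H(u^n(0))\le H_0$, $E(u^n)\to E_c<E(\Q)$ and
$\|u^n\|_{S(I_n)}\to\infty$. By \eqref{small} we may translate in time so that
$\|u^n(0)\|_{L^3}\ge\eta$. Lemma~\ref{L:nosplit} gives a limit of the rescaled
data, and by stability the corresponding solution has infinite $S$ norm. It or its
time reversal satisfies \eqref{crit}, and Step~1 gives a contradiction.

\emph{Step 3.} Let $E(u)=E(\Q)=E_c$ and $H(u_0)<H_0$. In each time direction,
either the $S$ norm is finite or Step~1 applies. In both cases the solution is
global in that direction. The remaining assertions are contained in Step~1.
\end{proof}

\section{Convergence for supercritical threshold solutions}\label{S:super}

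\begin{proposition}\label{P:super}
Let $u_0\in X\cap L^2$, $E(u)=E(\Q)$, $H(u_0)>H_0$ and $T_+=\infty$. Then $u(t)$
converges exponentially in $X$ to a point of $\Orb$ as $t\to+\infty$, and
$T_-<\infty$.
\end{proposition}

\begin{lemma}\label{L:super}
For each $m>0$ there are $R$ and $C$ such that every $f\in X$ with $E(f)=E(\Q)$,
$H(f)>H_0$ and $\|f\|_{L^2}\le m$ satisfies
\[
A_R(f)\le\tfrac12\delta(f),\qquad|I_R(f)|+I_R(f)^2\le C\delta(f).
\]
\end{lemma}

\begin{proof}
Write $\delta=\delta(f)$. Suppose first that $\delta\le\delta_0$, with $\delta_0$
small. By Lemma~\ref{L:static}(a),
$\|f-\Q_{[\theta,\lambda]}\|_X\lesssim\delta_0$ for some $\theta,\lambda$. By
Hardy's inequality,
$m\ge\|f\|_{L^2(|x|\le\lambda)}\ge(c-C\delta_0)\lambda$, so $\lambda\lesssim m$.
Hence $\tau_R(f)\le\tau_{R/(Cm)}(\Q)+C\delta_0$. We fix $\delta_0$ so small that
Lemma~\ref{L:static}(d) gives $A_R(f)\le\delta/2$ for all large $R$.

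Now suppose that $\delta>\delta_0$. The first term of $A_R$ is nonpositive. The
radial inequality
$|x|^{5/2}|f(x)|\lesssim\|f\|_{L^2}^{1/2}\|\nabla f\|_{L^2}^{1/2}$ gives
\[
A_R(f)\le CR^{-2}m^2+CR^{-5/2}m^{5/2}(H_0+\delta)^{1/4}.
\]
This is at most $\delta/2$ for large $R$, uniformly in $\delta>\delta_0$.

Finally, $|I_R(f)|\lesssim R^2\delta$ by Lemma~\ref{L:static}(c), and
$I_R(f)^2\lesssim R^2m^2(H_0+\delta)$ by Cauchy--Schwarz. To bound $I_R(f)^2$, use
the first estimate when $\delta\le1$ and the second when $\delta>1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:super}]
Take $R$ from Lemma~\ref{L:super} with $m=\|u_0\|_{L^2}$, and put
$y(t)=I_R(u(t))$. Here $2H(u)-3P(u)=-\delta<0$. So \eqref{virial} and conservation
of mass give
\[
y'\le-\tfrac12\delta\le-cy^2\qquad\text{on }I .
\]
If $y$ were negative at some time, it would reach $-\infty$ in finite time. Since
$T_+=\infty$, we have $y\ge0$. Hence
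$\int_t^\infty\delta\le2y(t)\le C\delta(t)$, and Proposition~\ref{P:conv} gives the
convergence.

As $y$ is strictly decreasing, $y(0)>0$. The solution $\overline{u(-t)}$ therefore
starts with $I_R<0$. By the same inequality it cannot be global forward in time.
\end{proof}

\section{Existence of special solutions}\label{S:exist}

Let $\pi h=\ell(h)\Y$ be the projection onto $\R\Y$ along $X_{cu}$.

\begin{proposition}\label{P:curve}
Let $e^{-\mu}<\rho<1$. There are $r,\alpha_0>0$ such that for each
$|\alpha|\le\alpha_0$ exactly one sequence $(h^n)_{n\ge0}$ in $X$ satisfies
\[
h^{n+1}=\Phi(h^n),\qquad\ell(h^0)=\alpha,\qquad\sup_n\rho^{-n}\|h^n\|_X\le r .
\]
Moreover, $H(\Q+h^0)-H_0$ has the same sign as $\alpha$, and vanishes if
$\alpha=0$.
\end{proposition}

\begin{proof}
Consider the ball of radius $r$ for the norm $\sup_n\rho^{-n}\|h^n\|_X$. A sequence
in this ball satisfies the first two conditions if and only if
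\begin{equation}\label{LP}
h^n=\alpha e^{-\mu n}\Y+\sum_{0\le j<n}U^{n-1-j}\pi\Rem(h^j)
-\sum_{j\ge n}U^{n-1-j}(1-\pi)\Rem(h^j).
\end{equation}
To see this, iterate $h^{n+1}=Uh^n+\Rem(h^n)$ forward from $0$ for the component
$\pi h^n$, and backward from $k$ for $(1-\pi)h^n$. The boundary term
$U^{n-k}(1-\pi)h^k$ tends to zero as $k\to\infty$, by Proposition~\ref{P:split}.
The converse is immediate. Now
\[
\sum_{0\le j<n}e^{-\mu(n-1-j)}\rho^j+\sum_{j\ge n}(2+j-n)\rho^j
\lesssim_\rho\rho^n .
\]
By \eqref{rem}, the right side of \eqref{LP} is thus a map with Lipschitz constant
$O(r)$ on the ball. It sends $0$ to a sequence of norm $|\alpha|\|\Y\|_X$. For small
$r$ and $\alpha_0\ll r$ it is a contraction of the ball, and its fixed point has
norm $O(|\alpha|)$. By \eqref{LP}, $h^0=\alpha\Y+O(\alpha^2)$. Since
$(\Q,\Y)_X=1$, we get $H(\Q+h^0)-H_0=2\alpha+O(\alpha^2)$. It remains to decrease
$\alpha_0$.
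\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:special}]
Fix $\rho$, and let $\G^\pm$ be the solution with data $\Q+h^0$, where
$\alpha=\pm\alpha_0$. Then $\pm(H(\G^\pm(0))-H_0)>0$. By Lemma~\ref{L:flow},
$\G^\pm$ is global forward in time and
\[
\|\G^\pm-\Q\|_{L^\infty_tX\cap S(n,n+1)}\lesssim\rho^n .
\]
In particular $E(\G^\pm)=E(\Q)$ and $\|\G^\pm\|_{S(0,\infty)}=\infty$. This proves
(i), and (ii) follows from Proposition~\ref{P:sub}.

By Lemma~\ref{L:static}(b), $\|\partial_t\G^+\|_{\dot H^{-1}}$ decays
exponentially. Hence
\[
\G^+(0)-\Q=-\int_0^\infty\partial_t\G^+\,dt\in\dot H^{-1}\cap\dot H^1\subset L^2 .
\]
Since $Q\in L^2(\R^6)$, we have $\G^+(0)\in L^2$. Proposition~\ref{P:super} then
gives $T_-(\G^+)<\infty$.
\end{proof}

\section{A uniqueness result}\label{S:uniq}

\begin{proposition}\label{P:uniq}
Let $u$ be a solution that converges exponentially to $\Q$ in $X$ as $t\to+\infty$,
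with $\pm(H(u_0)-H_0)>0$. Then $u$ is a time translate of $\G^\pm$.
\end{proposition}

\begin{proof}
Choose $\rho\in(e^{-\mu},1)$ so close to $1$ that $\|v(t)-\Q\|_X\lesssim\rho^t$ for
both $v=u$ and $v=\G^\pm$. For all large $t$, the sequence $(v(t+n)-\Q)_{n\ge0}$ is
then the one given by Proposition~\ref{P:curve} for
$\alpha=\alpha_v(t):=\ell(v(t)-\Q)$. So $v(t)$ is determined by $\alpha_v(t)$, and
$\pm\alpha_v(t)>0$. The two functions $\alpha_u$ and $\alpha_{\G^\pm}$ are
continuous, have the same strict sign, and tend to zero. By the intermediate value
theorem, $\alpha_u(t)=\alpha_{\G^\pm}(t')$ for some large $t$ and $t'$. Thus
$u(t)=\G^\pm(t')$.
\end{proof}

\section{Proof of the main result}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
(i) By Proposition~\ref{P:sub}, $u$ is global. Suppose that it fails to scatter in
one direction. Reversing time if necessary, we have $\|u\|_{S(0,\infty)}=\infty$,
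so $u$ converges exponentially to a point of $\Orb$. After a scaling and a phase
rotation this point is $\Q$. By Proposition~\ref{P:uniq}, $u$ is then a time
translate of $\G^-$.

(ii) Here $P(u_0)=\frac23H_0$, so $u_0\in\Orb$ by Proposition~\ref{P:var}.

(iii) If $T_+$ and $T_-$ are not both finite, we may assume $T_+=\infty$ by
reversing time. By Proposition~\ref{P:super}, $u$ converges exponentially to a
point of $\Orb$. As in (i), Proposition~\ref{P:uniq} shows that $u$ equals $\G^+$
up to symmetries.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} A.~H. Ardila, \emph{Dynamics of the energy-critical nonlinear
Schr\"odinger system in $\R^4$}, arXiv:2511.04839.

\bibitem{ACM} A.~H. Ardila, L.~Cely and F.~Meng, \emph{Threshold solutions for the
energy-critical NLS system with quadratic interaction}, arXiv:2505.03124.

\bibitem{Au} T.~Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de
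Sobolev}, J. Differential Geom. 11 (1976), 573--598.

\bibitem{BE} G.~Bianchi and H.~Egnell, \emph{A note on the Sobolev inequality},
J. Funct. Anal. 100 (1991), 18--24.

\bibitem{Bo} J.~Bourgain, \emph{Global wellposedness of defocusing critical
nonlinear Schr\"odinger equation in the radial case}, J. Amer. Math. Soc. 12
(1999), 145--171.

\bibitem{CFR} L.~Campos, L.~G. Farah and S.~Roudenko, \emph{Threshold solutions for
the nonlinear Schr\"odinger equation}, Rev. Mat. Iberoam. 38 (2022), 1637--1708.

\bibitem{CP} L.~Campos and A.~Pastor, \emph{Threshold solutions for cubic
Schr\"odinger systems}, arXiv:2210.07369.

\bibitem{CW} M.~Chen and H.~Wang, \emph{Dynamics of subcritical threshold solutions
for the three-dimensional energy-critical NLS}, arXiv:2611.09185.

\bibitem{CS} P.~Constantin and J.-C. Saut, \emph{Local smoothing properties of
dispersive equations}, J. Amer. Math. Soc. 1 (1988), 413--439.

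\bibitem{DM} T.~Duyckaerts and F.~Merle, \emph{Dynamic of threshold solutions for
energy-critical NLS}, Geom. Funct. Anal. 18 (2009), 1787--1840.

\bibitem{GMXZ} C.~Gao, F.~Meng, C.~Xu and J.~Zheng, \emph{Scattering theory for
quadratic nonlinear Schr\"odinger system in dimension six}, arXiv:2107.05299.

\bibitem{HOT} N.~Hayashi, T.~Ozawa and K.~Tanaka, \emph{On a system of nonlinear
Schr\"odinger equations with quadratic interaction}, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire 30 (2013), 661--690.

\bibitem{IKN} T.~Inui, N.~Kishimoto and K.~Nishimura, \emph{Blow-up of the radially
symmetric solutions for the quadratic nonlinear Schr\"odinger system without
mass-resonance}, arXiv:1810.09153.

\bibitem{Ir} M.~C. Irwin, \emph{On the stable manifold theorem}, Bull. London Math.
Soc. 2 (1970), 196--198.

\bibitem{KT} M.~Keel and T.~Tao, \emph{Endpoint Strichartz estimates}, Amer. J.
Math. 120 (1998), 955--980.

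\bibitem{KM} C.~E. Kenig and F.~Merle, \emph{Global well-posedness, scattering and
blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the
radial case}, Invent. Math. 166 (2006), 645--675.

\bibitem{Ke} S.~Keraani, \emph{On the defect of compactness for the Strichartz
estimates of the Schr\"odinger equations}, J. Differential Equations 175 (2001),
353--392.

\bibitem{KV} R.~Killip and M.~Visan, \emph{The focusing energy-critical nonlinear
Schr\"odinger equation in dimensions five and higher}, Amer. J. Math. 132 (2010),
361--424.

\bibitem{LZ} D.~Li and X.~Zhang, \emph{Dynamics for the energy critical nonlinear
Schr\"odinger equation in high dimensions}, J. Funct. Anal. 256 (2009), 1928--1961.

\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the
calculus of variations. The limit case, I}, Rev. Mat. Iberoam. 1 (1985), 145--201.

\bibitem{MMYZZ} Z.~Ma, C.~Miao, K.~Yang, X.~Zhang and J.~Zheng, \emph{Threshold and
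below-threshold dynamics for the energy-critical NLS: the higher-kinetic-energy
regime}, arXiv:2610.22447.

\bibitem{NP} N.~Noguera and A.~Pastor, \emph{Blow-up solutions for a system of
Schr\"odinger equations with general quadratic-type nonlinearities in dimensions
five and six}, arXiv:2003.11103.

\bibitem{OT} T.~Ogawa and Y.~Tsutsumi, \emph{Blow-up of $H^1$ solution for the
nonlinear Schr\"odinger equation}, J. Differential Equations 92 (1991), 317--330.

\bibitem{Ta} G.~Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura
Appl. 110 (1976), 353--372.

\bibitem{YZZ} K.~Yang, C.~Zeng and X.~Zhang, \emph{Dynamics of threshold solutions
for energy critical NLS with inverse square potential}, arXiv:2006.04321.

\end{thebibliography}

\end{document}
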